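\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title[Branches of All Orders in Binary Trees]{Real Zeros and Limit Laws for the Branches\\ of All Orders in Random Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

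\begin{abstract}
The register function splits a binary tree into branches of orders $r=0,1,2,\dots$. For fixed $r\ge1$, the number of $r$-branches in a random tree of size $n$ is known to be asymptotically normal. We prove that its probability generating function has only real zeros, for all $n$ and $r$. The number of $r$-branches is therefore a sum of independent Bernoulli variables.

We then remove the assumption that $r$ is fixed from the asymptotic theory. The expansions of expectation and variance hold uniformly in $r$. Asymptotic normality holds if and only if $n/4^r\to\infty$, with exact speed $2^r/\sqrt n$, and the same is true in total variation for the joint distribution of all orders up to $r$. When $n/4^r$ has a finite limit, we determine the discrete limit law.
\end{abstract}

\section{Introduction}

This paper studies how many branches of each order a random binary tree has. A tree of size $n$ typically has branches of about $\log_4 n$ different orders, whereas the known limit theorems for their numbers keep the order fixed. Our goal is to cover all orders. We first recall the setting and the earlier work, and then summarize the results.

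\subsection{Branches of Fixed Order}

Let $\mathcal B_n$ be the set of binary trees of size $n$, i.e., with $n$ inner nodes and $n+1$ leaves. It has $C_n=\frac1{n+1}\binom{2n}{n}$ elements, which we take to be equally likely. Give every leaf the label $0$. An inner node whose children have labels $i$ and $j$ gets the label $\max\{i,j\}$ if $i\ne j$, and $i+1$ otherwise. The label of the root is the \emph{register function}, or Horton--Strahler number. A maximal path of nodes with label $r$ is an \emph{$r$-branch}, and $X_{n;r}$ denotes the number of $r$-branches.

Hackl, Heuberger and Prodinger \cite[Theorems 1 and 2]{HHP} expand $\E X_{n;r}$ and $\V X_{n;r}$ in powers of $1/n$ for fixed $r$. For fixed $r\ge1$ they also prove a central limit theorem with error $O(n^{-1/2})$. Their implied constants depend on $r$. The main terms of the moments are due to Moon \cite{Moon}, and the central limit theorem for $r=1$ to Wang and Waymire \cite{WW}. Yamamoto proved central limit theorems for $X_{n;r}$ and for ratios of branch numbers \cite{Y17}, as well as a large deviation theorem \cite{Y19}, again for fixed orders.

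For orders near $\log_4 n$, the literature concerns the register function itself, which amounts to the single probability $\P(X_{n;r}=0)$. See Flajolet, Raoult and Vuillemin \cite{FRV}, Kemp \cite{Kemp} and, more recently, Khanfir \cite{Khanfir}.

\subsection{Branches of Arbitrary Order}

Our main result, Theorem~\ref{thm:real}, is not asymptotic: the polynomial $\E v^{X_{n;r}}$ has only real zeros for all $n$ and $r$. Section~\ref{sec:zeros} proves this by expressing the tree reduction of \cite{HHP} through Schur's composition of polynomials. This handles all coefficients except the constant term $\P(X_{n;r}=0)$. To include it, we show that the extrema of the remaining polynomial grow in absolute value, which reduces the problem to one inequality between three probabilities.

Section~\ref{sec:asy} contains the asymptotic results. They all depend on $n/4^r$: the fluctuations of $X_{n;r}$ are Gaussian when this ratio tends to infinity and discrete when it has a positive finite limit, and $X_{n;r}$ vanishes with high probability when it tends to zero. Table~\ref{tab} compares the results with those of \cite{HHP}. Throughout, implied constants depend neither on $n$ nor on $r$, except in the column of the table that quotes \cite{HHP}.

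\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|cc|}
\hline
 & fixed $r$ \cite{HHP} & arbitrary $r$ & \\
\hline\hline
zeros of $\E v^{X_{n;r}}$ & -- & real and simple & Theorem~\ref{thm:real}\\
expectation, variance & expansions in $1/n$ & uniform in $r$ & Theorem~\ref{thm:moments}\\
normal approximation & $O_r(n^{-1/2})$ & $\Theta(\min\{1,2^r/\sqrt n\})$ & Theorem~\ref{thm:normal}\\
$n/4^r\to\lambda<\infty$ & -- & explicit limit law & Theorem~\ref{thm:window}\\
orders $1,\dots,r$ jointly & -- & $\Theta(\min\{1,2^r/\sqrt n\})$ & Theorem~\ref{thm:joint}\\
\hline
\end{tabular}
\vspace{1ex}
\caption{Results: $r$-branches}
\label{tab}
\end{table}

\section{Tree Reductions and Real Zeros}\label{sec:zeros}

\subsection{Motivation and Preliminaries}

Let $n\ge1$. We use the abbreviations
\[ m=n+1,\qquad K=2^r,\qquad \tau=m/K^2,\qquad p_k=\P(X_{n;r}=k). \]

The reduction $\Phi$ deletes the leaves of a tree and then merges every node having a single child with that child. It is undefined for the tree of size $0$. We need two facts from \cite[Section 2]{HHP}. First, the $r$-branches of $t$ correspond to the leaves of $\Phi^r(t)$, and there are none if $\Phi^r(t)$ is undefined. Second, if $t'$ has $l$ leaves, then the trees $t$ with $\Phi(t)=t'$ are counted by size by $(z/(1-2z))^{2l-1}$. Thus exactly $\binom{k-2}{2l-2}2^{k-2l}$ of them have $k\ge2$ leaves.

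Consequently, the number of $t\in\mathcal B_n$ with $\Phi^r(t)=t'$ depends on $t'$ only through its number $k\ge1$ of leaves. We denote it by $a_{r,k}$. Then $a_{0,m}=1$, all other $a_{0,k}$ vanish, and
\begin{equation}\label{eq:rec}
a_{r+1,l}=\sum_{k\ge2}\binom{k-2}{2l-2}2^{k-2l}a_{r,k},\qquad
p_k=\frac{C_{k-1}a_{r,k}}{C_n}\quad(k\ge1).
\end{equation}
By induction, for $r\ge1$ we have $a_{r,k}>0$ if and only if $1\le k\le\lfloor m/2^r\rfloor$.

The same count shows that, given $X_{n;0},\dots,X_{n;j}$ with $X_{n;j}=k\ge1$, the tree $\Phi^j(t)$ is uniform on $\mathcal B_{k-1}$. Hence $(X_{n;j})_{j\ge0}$ is a Markov chain. From $k\ge2$ it moves according to the law of $X_{k-1;1}$, and from $0$ and $1$ it moves to $0$. This structure goes back to Shreve \cite{Shreve}; see also \cite{YY}.

As in \cite{FRV,HHP}, we substitute $z=u/(1+u)^2$ with $\abs u<1$. Then $\sqrt{1-4z}=(1-u)/(1+u)$, and $z\mapsto z^2/(1-2z)^2$ becomes $u\mapsto u^2$. For a power series $F(x)$, define
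\[ \langle F\rangle=\frac1{C_n}[z^m]\sqrt{1-4z}\,F(u^K). \]
The two moment formulas in the next proposition are those of \cite{HHP}, and the formula for $p_0$ is equivalent to that of \cite{FRV,Kemp}.

\begin{proposition}\label{prop:explicit}
For $k\ge1$ we have
\begin{equation}\label{eq:pk}
p_k=C_{k-1}\Big\langle\frac{x^k}{(1-x)(1+x)^{2k-1}}\Big\rangle .
\end{equation}
Furthermore,
\begin{equation}\label{eq:mom}
1-p_0=\Big\langle\frac x{1-x}\Big\rangle,\quad
\E X_{n;r}=\Big\langle\frac x{(1-x)^2}\Big\rangle,\quad
\E X_{n;r}(X_{n;r}-1)=\Big\langle\frac{2x^2}{(1-x)^4}\Big\rangle .
\end{equation}
All these quantities are made explicit by
\begin{equation}\label{eq:omega}
\omega_l:=\langle x^l\rangle=\Big(\frac{4l^2}\tau-2\Big)\beta(lK),\qquad
\text{where }\beta(a)=\binom{2m}{m-a}\Big/\binom{2m}{m}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$, and let $A_r(z)$ be the generating function of the numbers $a_{r,k}$, with $z$ marking the number of leaves of $t$. Then $A_0(z)=z^k$ and $A_{r+1}(z)=(1-2z)A_r(z^2/(1-2z)^2)$. The function $\sqrt{1-4z}$ is a fixed point of this recursion. So each step replaces $u$ by $u^2$ in $A_r(z)/\sqrt{1-4z}$. For $r=0$ this quotient is $u^k(1-u)^{-1}(1+u)^{1-2k}$, which proves \eqref{eq:pk}.

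With $y=x/(1+x)^2$, the series in \eqref{eq:pk} is $y^k/\sqrt{1-4y}$. Summing by means of $\sum_{k\ge1}C_{k-1}y^k=(1-\sqrt{1-4y})/2$ and its first two derivatives gives \eqref{eq:mom}. Finally, Cauchy's formula in the variable $u$ yields
\begin{equation}\label{eq:laurent}
[z^m]\sqrt{1-4z}\,u^a=[u^{-a}]\frac{(1-u)^2(1+u)^{2n}}{u^m}
=\frac{4a^2-2m}{2m(2m-1)}\binom{2m}{m-a}.
\end{equation}
As $C_n=\binom{2m}{m}/(4m-2)$, this is \eqref{eq:omega}.
\end{proof}

For $1\le a\le m$ we have $-\log\beta(a)=\sum_{j=1}^a2\artanh\frac{2j-1}{2m+1}$. The function $\artanh(y)/y$ is increasing and at least $1$, and $\sum_{j=1}^a(2j-1)=a^2$. Hence $-a^{-2}\log\beta(a)$ is increasing and at least $2/(2m+1)$. As $\beta(a)=0$ for $a>m$, we obtain, for all $l\ge1$,
\begin{equation}\label{eq:beta}
\beta(lK)\le\beta(K)^{l^2},\qquad \beta(K)\le\exp\Big(-\frac{2K^2}{2m+1}\Big).
\end{equation}

The following inequality is all that we will need to know about $p_0$.

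\begin{proposition}\label{prop:three}
If $r\ge1$ and $m\ge2K$, then $p_1^2>4p_0p_2$.
\end{proposition}

\begin{proof}
For $r=1$ we have $p_0=0<p_1$. So let $K\ge4$, and thus $m\ge8$.

First suppose $\tau\le2/3$. Then $\omega_l\ge0$ for $l\ge1$. By \eqref{eq:beta}, $b:=\beta(K)$ satisfies $0<b\le e^{-24/17}<1/4$. Proposition~\ref{prop:explicit} gives
\[ p_1=\omega_1+\omega_3+\cdots\ge\Big(\frac4\tau-2\Big)b\ge\frac{8b}{3\tau} \]
and
\[ p_2\le\E X_{n;r}-(1-p_0)=\sum_{l\ge2}(l-1)\omega_l
\le\frac{4b^2}\tau\sum_{l\ge2}(l-1)l^24^{2-l^2}\le\frac{4b^2}{3\tau}. \]
Therefore $p_1^2\ge32b^2/(3\tau)>4p_2\ge4p_0p_2$.

Now suppose $\tau>2/3$, so that $\xi:=n/K^2>0.6$. Formula \eqref{eq:omega} extends to $l\in\Z$ with $\omega_{-l}=\omega_l$ and $\omega_0=-2$, and so $p_0=-\frac12\sum_{l\in\Z}\omega_l$. Averaging the Laurent polynomial in \eqref{eq:laurent} over the $K$th roots of unity gives
\[ p_0=\frac2{KC_n}\sum_{j=1}^{K-1}\sin^2\Big(\frac{j\pi}K\Big)\Big(2\cos\frac{j\pi}K\Big)^{2n}. \]
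Since $p_0+p_1=\P(X_{n;r+1}=0)$, this sum is given by the same formula with $2K$ in place of $K$. For $1\le j<K$ put
\[ \theta_j=\frac{j\pi}{2K},\qquad f_j=\frac2{KC_n}\sin^2(\theta_j)(2\cos\theta_j)^{2n}, \]
and let $S_{\mathrm o}$ and $S_{\mathrm e}$ be the sums of the $f_j$ over odd and even $j$. By symmetry, $p_0=2S_{\mathrm e}$ and $p_1=S_{\mathrm o}-S_{\mathrm e}$. Both $\sin(\theta)/\theta$ and $e^{\theta^2/2}\cos\theta$ decrease on $(0,\pi/2)$. Thus, for $2\le j<K$,
\[ f_j/f_{j-1}\le4\exp\big(-n(\theta_j^2-\theta_{j-1}^2)\big)\le4e^{-7.4\xi}<1/20. \]
It follows that $p_1^2>0.9S_{\mathrm o}^2$ and $4p_0p_2\le8S_{\mathrm e}\le32e^{-7.4\xi}S_{\mathrm o}$.

It remains to bound $S_{\mathrm o}$ from below. Both $K\sin\theta_1$ and $K^2\log\cos\theta_1$ increase with $K$, and $C_n\le4^n/\sqrt{\pi n^3}$. Hence
\[ S_{\mathrm o}\ge f_1\ge2\sqrt\pi\,\xi^{3/2}\Big(4\sin\frac\pi8\Big)^2\Big(\cos\frac\pi8\Big)^{32\xi}\ge8\xi^{3/2}e^{-2.6\xi}. \]
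For $\xi>0.6$ this yields $0.9S_{\mathrm o}e^{7.4\xi}\ge7.2\,\xi^{3/2}e^{4.8\xi}>59>32$, as required.
\end{proof}

\subsection{Composition of Polynomials}

For a polynomial $G=\sum_kG_ky^k$ and a power series $\phi=\sum_k\phi_ky^k$, the \emph{Schur composition} is the polynomial
\[ (G\star\phi)(v)=\sum_{k\ge0}k!\,G_k\phi_kv^k. \]
We call $G$ \emph{admissible} if $G(0)>0$ and all zeros of $G$ are real and negative. Positive constants are admissible. Part (b) of the next proposition is Schur's theorem \cite{Schur}, and part (a) is a standard companion of it. We include the short proof.

\begin{proposition}\label{prop:schur}
Let $G$ be admissible.
\begin{enumerate}[(a)]
\item If $\phi$ is a complex polynomial without zeros in $\Im y\ge0$, then $G\star\phi$ has no real zeros.
\item If $\phi$ is a coefficientwise limit of real polynomials with only real zeros, then $G\star\phi$ has only real zeros or vanishes identically.
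\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=G_0\prod_j(1+c_jy)$ with $c_j>0$. Then
\[ (G\star\phi)(v)=G_0\prod_j\Big(1+c_jv\frac d{dy}\Big)\phi(y)\Big|_{y=0}. \]
Let $f$ be a polynomial without zeros in $\Im y>0$. At all points of $\Im y\ge0$ where $f\ne0$ we have $\Im(f'/f)\le0$, with strict inequality if $f$ is nonconstant and has no real zeros. So every zero of $f+bf'$ in $\Im y\ge0$ is a zero of $f$, provided that $\Im b>0$, or that $b$ is real and $f$ has no real zeros.

Iterating the second case proves (a). Iterating the first shows $(G\star\phi)(v)\ne0$ for $\Im v>0$ whenever $\phi$ is a real polynomial with only real zeros and $\phi(0)\ne0$. Now (b) follows by conjugation, by shifting $\phi$ slightly if $\phi(0)=0$, and by Hurwitz's theorem.
\end{proof}

Adding a constant to a polynomial with only real zeros usually creates non-real ones. The next proposition tells us how large a constant we can afford. Its first step is Sonin's classical argument for the extrema of solutions of a differential equation \cite[Section 7.31]{Szego}. The point is that the conclusion survives composition with $G$, although no differential equation is available afterwards.

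\begin{proposition}\label{prop:extrema}
Let $G$ be admissible of degree $d\ge1$, and let
\[ Q(v)=\sum_{k=0}^dG_k\frac{v^{k+1}}{(k+1)!}. \]
Then $Q'$ has $d$ real zeros $0>v_1>\dots>v_d$, and
\[ \frac{G_0^2}{2G_1}\le-Q(v_1)\le Q(v_2)\le-Q(v_3)\le\dots\le(-1)^dQ(v_d). \]
\end{proposition}

\begin{proof}
For $N\ge d$ consider
\[ \Psi(y)=\sum_{k=0}^N\binom Nk\frac{y^{k+1}}{(k+1)!}. \]
In terms of Laguerre polynomials, $\Psi'(y)=L_N(-y)$ and $\Psi(y)=yL_N^{(1)}(-y)/(N+1)$. So $\Psi$ has only real zeros, and $\Psi'$ has $N$ simple negative zeros $y_1,\dots,y_N$. Comparing coefficients gives
\begin{equation}\label{eq:ode}
y\Psi''+y\Psi'=(N+1)\Psi.
\end{equation}
Hence $\Psi^2-y\Psi'^2/(N+1)$ has the derivative $(2y-1)\Psi'^2/(N+1)$ and is strictly decreasing for $y\le0$. In particular,
\begin{equation}\label{eq:sonin}
\abs{\Psi(\varepsilon y_j)}<\abs{\Psi(y_j)}\qquad\text{for }0<\varepsilon<1.
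\end{equation}

Fix $0<\varepsilon<1$ and $-1\le\kappa\le1$, and set $\psi(y)=(\Psi(y)+\kappa\Psi(\varepsilon y))/y$. This polynomial has degree at most $N$. By \eqref{eq:sonin} and \eqref{eq:ode}, $\psi(y_j)$ is nonzero and has the sign of $\Psi(y_j)/y_j=\Psi''(y_j)/(N+1)$. Thus
\[ \frac{\psi(y)}{\Psi'(y)}=c+\sum_{j=1}^N\frac{c_j}{y-y_j}\qquad\text{with }c\in\R\text{ and }c_j>0. \]
The right-hand side has nonpositive imaginary part for $\Im y\ge0$, $y\ne y_j$. Therefore $\psi-i\Psi'$ has no zeros in $\Im y\ge0$. By Proposition~\ref{prop:schur}(a), the real polynomials $G\star\psi$ and $G\star\Psi'$ have no common real zero.

Put $Q_N(v)=v\,\big(G\star(\Psi/y)\big)(v)$. Then
\[ G\star\Psi'=Q_N',\qquad v\,(G\star\psi)(v)=Q_N(v)+\kappa Q_N(\varepsilon v). \]
By Proposition~\ref{prop:schur}(b), $Q_N$ has only real zeros. So all zeros $w$ of $Q_N'$ are real, and they are negative because $Q_N'$ has positive coefficients. We have shown that $Q_N(w)+\kappa Q_N(\varepsilon w)\ne0$ for every $\kappa\in[-1,1]$. This means $\abs{Q_N(\varepsilon w)}<\abs{Q_N(w)}$.

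As $N\to\infty$, the polynomials $NQ_N(v/N)$ converge to $Q$, and all of them have degree $d+1$. By continuity of the zeros, $Q$ has only real zeros, and every zero $w$ of $Q'$ is negative and satisfies
\[ \abs{Q(w)}=\max_{w\le v\le0}\abs{Q(v)}>0. \]
So the zeros of $Q$ are simple, and those of $Q'$ strictly separate them. As $Q'(0)>0$, the sign of $Q(v_j)$ is $(-1)^j$. This proves all inequalities but the first.

Finally, write $Q(v)=G_0v\prod_j(1+b_jv)$ with $b_j>0$ and $\sum_jb_j=G_1/(2G_0)$. The point $v=-G_0/G_1$ lies between the two largest zeros of $Q$, and there the product is at least $1+v\sum_jb_j=1/2$. Hence $Q(v_1)\le-G_0^2/(2G_1)$.
\end{proof}

\subsection{The Distribution of $r$-branches}

We now show that admissibility is passed on from one reduction to the next.

\begin{proposition}\label{prop:admissible}
For $r\ge1$ and $m\ge2^r$, the polynomial
\[ G^{(r)}(y)=\sum_{k\ge0}\frac{(2k)!}{k!}\,a_{r,k+1}y^k \]
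is admissible.
\end{proposition}

\begin{proof}
Let $H^{(r)}(y)=\sum_{k\ge2}a_{r,k}y^{k-2}$, which is nonzero for $m\ge2^{r+1}$. We alternate between the two families, starting with $H^{(0)}(y)=y^{m-2}$.

Suppose that $H^{(r)}$ is nonzero with only real nonpositive zeros. Then $R(y)=H^{(r)}(y+2)$ is admissible, and \eqref{eq:rec} says that $[y^{2k}]R(y)=a_{r+1,k+1}$. Hence
\[ G^{(r+1)}(-v^2)=(R\star e^{-y^2})(v). \]
Since $e^{-y^2}=\lim_N(1-y^2/N)^N$, Proposition~\ref{prop:schur}(b) shows that this polynomial in $v$ has only real zeros. As $G^{(r+1)}(0)=R(0)>0$, the polynomial $G^{(r+1)}$ is admissible. Next,
\[ vH^{(r+1)}(v)=\big(G^{(r+1)}\star(\cosh\sqrt y-1)\big)(v),\qquad
\cosh\sqrt y-1=\frac y2\prod_{j\ge1}\Big(1+\frac y{4\pi^2j^2}\Big)^2. \]
So $H^{(r+1)}$, if nonzero, has only real zeros. They are nonpositive because its coefficients are nonnegative.
\end{proof}

\begin{theorem}\label{thm:real}
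Let $n,r\ge1$ and $M=\lfloor(n+1)/2^r\rfloor$. The probability generating function $\E v^{X_{n;r}}$ is a polynomial of degree $M$ with $M$ distinct real nonpositive zeros. In particular, $X_{n;r}$ is distributed as a sum of $M$ independent Bernoulli variables.
\end{theorem}

\begin{remark}
For $r=1$ the polynomial is hypergeometric (see, e.g., \cite{Y17}), and the location of its zeros follows from the classical theory of Jacobi polynomials. We are not aware of an earlier result for $r\ge2$.
\end{remark}

\begin{proof}
The degree is $M$ by \eqref{eq:rec}, so the claim is clear for $M\le1$. For $M\ge2$ apply Proposition~\ref{prop:extrema} to $G=G^{(r)}/C_n$, which is admissible of degree $d=M-1$. By \eqref{eq:rec},
\[ P(v):=\E v^{X_{n;r}}=p_0+Q(v),\qquad G_0=p_1,\qquad G_1=2p_2. \]
Together with Proposition~\ref{prop:three} we obtain
\[ (-1)^jQ(v_j)\ge\frac{p_1^2}{4p_2}>p_0\qquad(1\le j\le d). \]
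Thus $P(v_j)$ has the sign $(-1)^j$. Moreover $P(1)>0$, and $P$ has the sign $(-1)^{d+1}$ near $-\infty$. This gives $M$ distinct real zeros, none of which can be positive. Consequently $P(v)=\prod_{j=1}^M(1-q_j+q_jv)$ with $0<q_j\le1$.
\end{proof}

The inequalities of Newton and Bernstein now apply directly.

\begin{corollary}
For all $n,r\ge1$, the sequence $p_k/\binom Mk$, $0\le k\le M$, is log-concave, and for $x>0$,
\[ \P\big(\abs{X_{n;r}-\E X_{n;r}}\ge x\big)\le2\exp\Big(-\frac{x^2}{2\V X_{n;r}+2x/3}\Big). \]
\end{corollary}

\section{Asymptotics for Arbitrary Order}\label{sec:asy}

\subsection{Expectation and Variance}

To make use of Theorem~\ref{thm:real}, we need the first two moments with error terms that are uniform in $r$.

\begin{theorem}\label{thm:moments}
Uniformly for all $n\ge1$ and $r\ge0$,
\begin{align}
\E X_{n;r}&=\frac n{4^r}+\frac16\Big(1+\frac5{4^r}\Big)+\frac1{20n}\Big(4^r-\frac1{4^r}\Big)+O\Big(\frac{16^r}{n^2}\Big),\label{eq:E}\\
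\V X_{n;r}&=\frac{4^r-1}{3\cdot16^r}\,n-\frac{2\cdot16^r-25\cdot4^r+23}{90\cdot16^r}+O\Big(\frac{4^r}n\Big).\label{eq:V}
\end{align}
More generally, let $J\ge0$ be fixed. If the expansions of $\E X_{n;r}$ and $\V X_{n;r}$ in powers of $1/n$ are truncated before the term $n^{-J}$, then the error is $O((4^r/n)^J)$, uniformly in $n$ and $r$.
\end{theorem}

\begin{remark}
The coefficients are those found in \cite[Theorem 1]{HHP} for fixed $r$. What is new is the uniformity.
\end{remark}

\begin{proof}
First let $\tau\ge1$. Put $u=e^{-2t}$, so that $z=1/(4\cosh^2t)$ and $s:=\sqrt{1-4z}=\tanh t$. For $x=u^K$ we have $x/(1-x)^2=1/(4\sinh^2Kt)$. In view of \eqref{eq:mom}, we must therefore extract $[z^m]s\sinh^{-2q}(Kt)$ for $q\in\{1,2\}$.

Let $\zeta=Ks$. For $\abs\zeta\le1/2$, the function $Kt=K\artanh(\zeta/K)$ satisfies $\abs{Kt/\zeta-1}\le1/9$. So $(\zeta/\sinh Kt)^{2q}$ is even, analytic and bounded on this disc, uniformly in $K$. Hence
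\[ \sinh^{-2q}(Kt)=\sum_{j=-q}^{J-1}b_j\zeta^{2j}+\rho,\qquad b_j=O(1), \]
where $\rho=O(\abs\zeta^{2J})$ for $\abs\zeta\le1/4$.

We integrate along $t=m^{-1/2}+i\theta$, $\abs\theta\le\pi/2$, which is a circle in the $u$-plane. There $\abs{\sinh Kt}\ge\tau^{-1/2}$, so $\rho=O(\tau^q+\abs\zeta^{2J})$ whenever $\abs\zeta>1/4$. Since $\tau\abs\zeta^2=m\abs s^2$, both estimates imply
\[ \rho=O\big(\tau^{-J}(1+m\abs s^2)^{q+J}\big). \]
On this contour we also have $\abs{dz/z}=2\abs s\,d\theta$ and
\[ (1+m\abs s^2)\abs{\cosh t}^2=O(1+m\theta^2),\qquad
\abs{\cosh t}^2\le\exp\Big(\frac2m-\frac{4\theta^2}{\pi^2}\Big). \]
Let $L=q+J+1$. We may assume $m\ge2L$, which excludes only finitely many pairs $(n,r)$ with $\tau\ge1$. Cauchy's formula gives
\begin{align*}
\abs{[z^m]s\rho}&\le\frac{4^m}\pi\int_{-\pi/2}^{\pi/2}\abs s^2\abs\rho\,\abs{\cosh t}^{2m}\,d\theta\\
&=O\Big(\frac{4^m}{m\tau^J}\int_\R(1+m\theta^2)^Le^{-2m\theta^2/\pi^2}\,d\theta\Big)=O(C_n\tau^{-J}).
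\end{align*}
Writing $\pi_j=C_n^{-1}[z^m]s^{2j+1}$, we arrive at
\begin{equation}\label{eq:uniform}
\frac1{C_n}[z^m]s\sinh^{-2q}(Kt)=\sum_{j=-q}^{J-1}b_jK^{2j}\pi_j+O(\tau^{-J}).
\end{equation}

Here $\pi_0=-2$ and $\pi_{j+1}=-\frac{2j+3}{2m-2j-3}\pi_j$. So $\pi_j$ is a rational function of $n$ of order $n^{-j}$ that does not depend on $r$. Expanding it in powers of $1/n$ turns \eqref{eq:uniform} into an expansion in which the coefficient of $n^{-j}$ is $O(K^{2j})$ and the error is $O(\tau^{-J})$. The variance is
\[ \E X_{n;r}(X_{n;r}-1)+\E X_{n;r}-(\E X_{n;r})^2, \]
and it inherits these properties if we use one more term of the expectation. This proves the general statement for $\tau\ge1$. Formulas \eqref{eq:E} and \eqref{eq:V} result from
\begin{gather*}
\sinh^{-2}(Kt)=\frac1{K^2s^2}-\frac13-\frac2{3K^2}+\frac{K^2-K^{-2}}{15}s^2+\cdots,\\
\pi_{-2}=8m^2-2,\qquad \pi_{-1}=4m-2,\qquad \pi_0=-2,\qquad \pi_1=\frac6{2m-3}.
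\end{gather*}

Now let $\tau<1$, and let $r'<r$ be maximal with $4^{r'}\le m$. Theorem~\ref{thm:real} and the monotonicity of $X_{n;r}$ in $r$ give $\V X_{n;r}\le\E X_{n;r}\le\E X_{n;r'}=O(1)$. Every retained term of the expansions is $O(\tau^{-J})$ as well, so the claim holds in this case too.
\end{proof}

\subsection{Limit Laws}

The case $J=0$ of Theorem~\ref{thm:moments} shows that
\begin{equation}\label{eq:order}
\E X_{n;r}=\frac n{4^r}+O(1),\qquad 1+\V X_{n;r}=\Theta\Big(1+\frac n{4^r}\Big)\qquad(r\ge1).
\end{equation}

\begin{theorem}\label{thm:normal}
Let $n,r\ge1$ be such that $\sigma^2=\V X_{n;r}>0$, and put
\[ \Delta=\sup_{x\in\R}\abs[\Big]{\P\Big(\frac{X_{n;r}-\E X_{n;r}}\sigma\le x\Big)-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-t^2/2}\,dt}. \]
Then
\[ \frac1{2\sqrt{1+12\sigma^2}}\le\Delta\le\frac{0.56}\sigma,\qquad\text{and hence}\qquad
\Delta=\Theta\Big(\min\Big\{1,\frac{2^r}{\sqrt n}\Big\}\Big). \]
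Moreover, uniformly in $k\in\Z$,
\[ \P(X_{n;r}=k)=\frac1{\sigma\sqrt{2\pi}}\exp\Big(-\frac{(k-\E X_{n;r})^2}{2\sigma^2}\Big)+O(\sigma^{-2}). \]
For a sequence $r=r(n)\ge1$, the variables $X_{n;r}$ are asymptotically normal if and only if $n/4^r\to\infty$.
\end{theorem}

\begin{remark}
For fixed $r$, the upper bound on $\Delta$ recovers \cite[Theorem 2]{HHP}. Deducing asymptotic normality from real zeros is Harper's method \cite{Harper}; see \cite{Pitman} for a survey.
\end{remark}

\begin{proof}
By Theorem~\ref{thm:real}, $X_{n;r}$ is a sum of independent Bernoulli variables $I_j$. The Berry--Esseen inequality with Shevtsova's constant \cite{Shevtsova} states that $\Delta\le0.56\,\sigma^{-3}\sum_j\E\abs{I_j-\E I_j}^3$, and the sum is at most $\sigma^2$. The local estimate is Platonov's theorem, which holds with an absolute constant for every sum of independent Bernoulli variables; see \cite{Pitman}.

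For the lower bound, let $h=\max_kp_k$, and let $U$ be uniform on $[-1/2,1/2)$ and independent of the tree. The density of $X_{n;r}+U$ is at most $h$, so its variance $\sigma^2+1/12$ is at least $1/(12h^2)$. Thus $h\ge(1+12\sigma^2)^{-1/2}$. The normal distribution function is continuous, and so $\Delta\ge h/2$.

The order of $\Delta$ now follows from \eqref{eq:order}. If $n/4^r$ is bounded along a subsequence, then $h$ is bounded away from $0$ along it, and no affine normalization can have a normal limit.
\end{proof}

The remaining orders lead to a one-parameter family of discrete laws. For $\lambda>0$ and $l\ge1$ put $w_l(\lambda)=(4l^2/\lambda-2)e^{-l^2/\lambda}$.

\begin{theorem}\label{thm:window}
Let $n\to\infty$ and $n/4^r\to\lambda\in(0,\infty)$. Then $X_{n;r}$ converges in total variation to a random variable $Y_\lambda$ with $\P(Y_\lambda=0)=1-\sum_{l\ge1}w_l(\lambda)$ and
\[ \P(Y_\lambda=k)=C_{k-1}\sum_{l\ge k}w_l(\lambda)\sum_{j=0}^{l-k}(-1)^j\binom{2k-2+j}{j}\qquad(k\ge1). \]
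For every fixed $a\ge0$, the whole sequence $(X_{n;j})_{j\ge r-a}$ converges in total variation to the Markov chain of Section~\ref{sec:zeros} started from $Y_{4^a\lambda}$. If instead $n/4^r\to0$, then $\P(X_{n;r}=0)\to1$.
\end{theorem}

\begin{remark}
The statements about $\P(X_{n;r}=0)$ describe the classical distribution of the register function \cite{FRV,Kemp}.
\end{remark}

\begin{proof}
For fixed $l$, the formula for $\log\beta$ preceding \eqref{eq:beta} gives $\beta(lK)\to e^{-l^2/\lambda}$, and so $\omega_l\to w_l(\lambda)$. By \eqref{eq:beta},
\begin{equation}\label{eq:dom}
\abs{\omega_l}\le\Big(\frac{4l^2}\tau+2\Big)\exp\Big(-\frac{2l^2}{3\tau}\Big).
\end{equation}
The inner sum in the theorem is the coefficient of $x^l$ in $x^k(1-x)^{-1}(1+x)^{1-2k}$, and it grows polynomially in $l$. So we may pass to the limit in \eqref{eq:pk} and in the formula for $p_0$ by dominated convergence. The expectations are bounded by \eqref{eq:order}, so no mass is lost. On a countable set, this implies convergence in total variation.

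The joint statement follows by applying this to $r-a$, since the transition probabilities of the chain do not depend on $n$. Finally, if $\tau\to0$, then \eqref{eq:dom} gives $1-p_0=\sum_{l\ge1}\omega_l\to0$.
\end{proof}

\subsection{The Joint Distribution of the Branch Numbers}

We end by approximating all orders below the critical window at once. Let $N_1,N_2,\dots$ be independent standard normal variables, let $\mu_j=m/4^j$, and define
\[ Z_0=m,\qquad Z_{j+1}=\frac{Z_j}4+\frac{\sqrt{\mu_j}}4N_{j+1}. \]
Then $Z_j$ is normal with mean $\mu_j$ and variance $(1-4^{-j})\mu_j/3$. We write $\rnd y=\lfloor y+1/2\rfloor$, and $\dTV$ for the total variation distance between the laws of two random variables.

\begin{theorem}\label{thm:joint}
For all $n,r\ge1$,
\[ \dTV\big((X_{n;1},\dots,X_{n;r}),(\rnd{Z_1},\dots,\rnd{Z_r})\big)=\Theta\Big(\min\Big\{1,\frac{2^r}{\sqrt n}\Big\}\Big). \]
\end{theorem}

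\begin{remark}
The idea of transporting the central limit theorem for $r=1$ along the Markov chain appears in \cite{Y19}, where it is applied to $X_{n;r+1}/X_{n;r}$ for fixed $r$.
\end{remark}

\begin{proof}
For the upper bound we may assume $\mu_r\ge1$. We use the following result \cite[Chapter 7]{CGS}: if $S$ is a sum of independent Bernoulli variables and $Z$ is normal with the same mean and variance, then $\dTV(S,\rnd Z)=O((\V S)^{-1/2})$.

Let $U_1,U_2,\dots$ be uniform on $[-1/2,1/2)$, independent of each other and of the tree. Put $\tilde X_0=m$ and $\tilde X_j=X_{n;j}+U_j$. Both $(\tilde X_j)$ and $(Z_j)$ are Markov chains started at $m$. Let $d_j(y)$ be the total variation distance between their transition laws from $y$ at time $j$, and let $k=\rnd y$. We claim that for $j<r$,
\begin{equation}\label{eq:step}
d_j(y)=O\big(\mu_j^{-1/2}+\abs{k-\mu_j}/\mu_j\big).
\end{equation}

This is trivial if $\mu_j$ is bounded or if $\abs{k-\mu_j}\ge\mu_j/2$. Otherwise, $X_{k-1;1}$ is a sum of independent Bernoulli variables with mean $k/4+O(1)$ and variance $k/16+O(1)$. Replacing it by $\rnd Z$, with $Z$ normal of the same mean and variance, costs $O(k^{-1/2})$. The density of $\rnd Z+U_{j+1}$ arises from the density $g$ of $Z$ by averaging over unit intervals. So the two densities differ in $L^1$ by at most $\int\abs{g'}=O(k^{-1/2})$. Finally, changing the mean of $Z$ to $y/4$ costs $O(\mu_j^{-1/2})$, and changing its variance to $\mu_j/16$ costs $O((1+\abs{k-\mu_j})/\mu_j)$. This proves \eqref{eq:step}.

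By \eqref{eq:order} we have $\E\abs{X_{n;j}-\mu_j}=O(\sqrt{\mu_j})$. We couple the two chains optimally, step by step, for as long as they agree. The probability that they separate by time $r$ is at most
\[ \sum_{j=0}^{r-1}\E\,d_j(\tilde X_j)=O\Big(\sum_{j=0}^{r-1}\mu_j^{-1/2}\Big)=O(2^r/\sqrt n). \]
Rounding both chains gives the upper bound.

For the lower bound, let $A$ be a large absolute constant. Suppose first that $\mu_r\le A$, and take the least $j\ge1$ with $\mu_j\le A$. Then $\mu_j\ge1/2$ and $\V Z_j\ge1/8$. So $\P(\rnd{Z_j}<0)$ is bounded away from $0$, whereas $X_{n;j}\ge0$.

Now suppose that $\mu_r>A$. Put $\sigma^2=\V X_{n;r}$, which has order $\mu_r$, and let $\theta=1/(2\sigma)$. We compare the expectations of the test function $f(y)=\sin(\theta(y-\mu_r))$. By \eqref{eq:E},
\[ \delta:=\E X_{n;r}-\mu_r=\frac{1-4^{-r}}6+O(\theta^2)\ge\frac18-O(\theta^2). \]
By Theorem~\ref{thm:real}, the third cumulant $\kappa_3$ of $X_{n;r}$ satisfies $\abs{\kappa_3}\le\sigma^2$, and expanding each Bernoulli factor gives
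\[ \log\E e^{i\theta(X_{n;r}-\mu_r)}=i\theta\delta-\frac18-\frac{i\kappa_3\theta^3}6+O(\sigma^2\theta^4). \]
As $\abs{\kappa_3}\theta^2/6\le1/24$, we obtain $\E f(X_{n;r})\ge e^{-1/8}\theta/12-O(\theta^2)$.

On the other hand, $\E f(Z_r)=0$ by symmetry, and so
\[ \E f(\rnd{Z_r})=\E\big[(\rnd{Z_r}-Z_r)f'(Z_r)\big]+O(\theta^2). \]
The function $\rnd y-y$ has a bounded primitive, and $\V Z_r$ has order $\theta^{-2}$. One integration by parts against the density of $Z_r$ therefore shows that the right-hand side is $O(\theta^2)$. For $A$ large enough, the two expectations differ by at least a constant multiple of $\theta$. Since $\abs f\le1$ and $\theta$ has order $2^r/\sqrt n$, the lower bound follows.
\end{proof}

\end{document}
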